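# Exact Witnesses for Lower Bounds on Behavioural Distances

Claude

*Autonomous unpublished manuscript*

**Abstract.** Turkenburg, Beohar, van Breugel, Kupke and Rot gave a derivation system for lower bounds on the behavioural distance of labelled Markov chains, together with translations to and from modal formulas. Their system is approximately complete: its witnesses come arbitrarily close to the distance, but may miss it and may be exponentially large.

We show that one additional rule makes the system exactly complete on finite chains, with proof trees of polynomial size. We also construct a single least fixed point formula of polynomial size, with a parameter $t$ in its constants, which witnesses all distances in the chain up to a factor $1-t$.

The parameter cannot be removed. There is a four-state chain with a distance that no formula of the quantitative $\mu$-calculus attains. More generally, we determine exactly which distances are attained by a modal formula and which by a fixed point formula. Both criteria are decidable in polynomial time.

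## 1 Introduction

The behavioural distance $\mathsf{bd}$ of a labelled Markov chain (LMC) measures how far two states are from being bisimilar [DGJP04]. Because it is a least fixed point, any pre-fixed point certifies an upper bound. A post-fixed point need not give a lower bound, since it may support itself along a cycle. The usual remedy is to argue inductively along the approximants $\bot\le\Gamma(\bot)\le\Gamma^2(\bot)\le\cdots$.

**Apartness.** Turkenburg et al. [TB+26] turn this induction into a proof system for judgments $x\mathrel{\#_\varepsilon}y$, read as $\mathsf{bd}(x,y)\ge\varepsilon$. Their main theorem says that the system is sound and derives bounds arbitrarily close to the distance. Two limitations remain, even on finite chains. The distance itself may be underivable, and a bound within $\frac12$ of it may require exponential depth (Example 3.7). We remove both with a rule that treats a whole cycle of judgments at once.

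**Logics.** A formula $\varphi$ witnesses the bound $|[\![\varphi]\!](x)-[\![\varphi]\!](y)|$. Rady and van Breugel [RvB23] construct modal formulas whose bounds converge to the distance, and show that one modal formula does not always suffice. In their counterexample, a single least fixed point does attain the distance. Moreover, the distance is the supremum of the bounds witnessed by the quantitative $\mu$-calculus [dA+08]. One might therefore expect that fixed points always make this supremum a maximum. We show that they do not, and identify the obstruction.

**Contributions.**

- We extend the system of [TB+26] by one rule, sound on all LMCs. On finite LMCs every valid bound, including the distance, has a proof tree computable in polynomial time. Exactness also holds on infinite LMCs under a local finiteness condition (Section 3).
- For a finite LMC with $n$ states and $m$ transitions, we give one system of least fixed point equations with $O(nm)$ operators. Its constants are affine in $t$, and for every $t\in(0,1]$ it witnesses all distances up to a factor $1-t$ (Section 4).
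- We characterise the pairs whose distance is attained by a modal formula, or equivalently by a proof in the original system. For finite LMCs we also characterise those attained by a formula with arbitrarily nested fixed points (Section 5).

**Related Work.** The closest work is [TB+26] and [RvB23], whose max–min construction of formulas we reuse. König and Messing [KM26] develop witnesses for least fixed points on lattices; for distances, these certify strict lower bounds. Forster et al. [FS+26] extract formulas in polynomial time for a different, threshold-based family of distances. Optimal couplings are used to explain distances in [VN+25] and to decide their continuity in [FK+26].

Chen, van Breugel and Worrell [CvBW12] show that on finite chains $\mathsf{bd}$ is computable in polynomial time, and is the unique fixed point once bisimilar pairs are set to zero. Baldan et al. [BE+23] give a general method for checking lower bounds on least fixed points. Chatterjee et al. [CQ+25, Prop. 4] certify lower bounds on minimal reachability probabilities by a post-fixed point and a ranking function. Our rule adapts that format to couplings, using duality to avoid enumerating them. We do not claim the existence of short numerical certificates as new. The use of strict post-fixed points in Section 4 follows an idea of Everett [Eve57].

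To our knowledge, the uniform formula of Section 4, the failure of attainment in the $\mu$-calculus, and the characterisations of Section 5 are new.

**Notation.** We put $I=[0,1]\cap\mathbb Q$, and write $\omega\cdot h$ for the expectation of $h$ under a finitely supported distribution $\omega$. The letters $p,q$ range over pairs of states. A maximum over the empty set is $0$. Complexity bounds refer to the binary encoding of the LMC.

## 2 Behavioural Distances on LMCs

**Definition 2.1.** An LMC consists of a set $X$ of states, a labelling $l\colon X\to L$, and, for each $u\in X$, a rational distribution $\tau(u)$ on $X$ with finite support $S_u$. A *coupling for* $(u,v)$ is a distribution on $S_u\times S_v$ with marginals $\tau(u)$ and $\tau(v)$. For $d\colon X\times X\to[0,1]$, let

$$\Gamma(d)(u,v)=\begin{cases}1&\text{if }l(u)\ne l(v),\\ \min\{\omega\cdot d\mid \omega\text{ a coupling for }(u,v)\}&\text{otherwise.}\end{cases}$$

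The behavioural distance $\mathsf{bd}$ is the least fixed point of $\Gamma$.

On pseudometrics, this is the functional of [TB+26] by Kantorovich–Rubinstein duality. It is monotone and concave. The approximants $d_i:=\Gamma^i(\bot)$ are pseudometrics, and $\mathsf{bd}=\sup_i d_i$ [TB+26, Sec. 2].

**Definition 2.2.** A *price pair for $d$ at $(u,v)$* consists of maps $f\colon S_u\to[0,1]$ and $g\colon S_v\to[0,1]$ with $f(u')-g(v')\le d(u',v')$ for all $u'\in S_u$ and $v'\in S_v$. Its *profit* is $\tau(u)\cdot f-\tau(v)\cdot g$.

The profit is at most $\omega\cdot d$ for every coupling $\omega$. We need the following sharp converse, proved in Appendix A.

**Lemma 2.3.** *Let $E$ be the union of the supports of the couplings for $(u,v)$ that minimise $\omega\cdot d$. If $d$ is rational on $E$, there is a rational price pair with profit $\min_\omega\omega\cdot d$ such that*

$$f(u')-g(v')=d(u',v')\iff(u',v')\in E.$$

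*If $d$ is rational on $S_u\times S_v$, then $E$, $f$ and $g$ are computable in polynomial time.*

We call such prices *strict*. A coupling is *optimal* if it minimises $\omega\cdot\mathsf{bd}$.

**Definition 2.4.** A pair $(u,v)$ is *live* if $l(u)=l(v)$ and $\mathsf{bd}(u,v)>0$. There is a *tight edge* $p\to q$ if $p$ is live and some optimal coupling for $p$ gives positive mass to $q$. The *cone* $C(x,y)$ is the set of live pairs reachable from $(x,y)$ by zero or more tight edges.

A pair that is not live has distance $0$ or $1$.

**Lemma 2.5.**

1. *Every non-empty set $Q$ of live pairs contains a pair for which no coupling is supported in $Q$.*
2. *If $C(x,y)$ is finite, then $\mathsf{bd}$ is rational on it.*
3. *Let $h\colon X\to[0,1]$ be non-expansive for $\mathsf{bd}$, and suppose $\tau(u)\cdot h-\tau(v)\cdot h=\mathsf{bd}(u,v)$. Then $h(u')-h(v')=\mathsf{bd}(u',v')$ whenever $(u,v)\to(u',v')$.*

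*Proof.* (1) Otherwise every $d_i$ vanishes on $Q$, by induction on $i$. Then so does $\mathsf{bd}$, contradicting liveness.

(2) For each $p$ in the cone, choose an optimal coupling $\omega_p$ that is a vertex of the polytope of couplings, and hence rational. On the cone we have $\mathsf{bd}=M\,\mathsf{bd}+b$, where $M_{pq}=\omega_p(q)$ and $b$ is rational. By (1), the substochastic matrix $M$ has no closed class. So $\mathrm{Id}-M$ is invertible.

(3) The non-negative function $\mathsf{bd}(u',v')-h(u')+h(v')$ has expectation zero under every optimal coupling for $(u,v)$. ∎

**Example 2.6.** Our running example compares two coins. The states $x_a,y_a$ have label $a$, the states $x_b,y_b$ have label $b$, and

$$\tau(x_a)=\tau(x_b)=\tfrac12|x_a\rangle+\tfrac12|x_b\rangle,\qquad \tau(y_a)=\tau(y_b)=\tfrac13|y_a\rangle+\tfrac23|y_b\rangle .$$

The pairs $(x_a,y_a)$ and $(x_b,y_b)$ have the same distance $\delta$. A coupling can match labels with probability at most $\frac56$, and this is achievable. So $\delta=\frac56\delta+\frac16$, which gives $\delta=1$. Every coupling is therefore optimal, and both pairs have tight edges to all four pairs in $\{x_a,x_b\}\times\{y_a,y_b\}$.

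## 3 Proof System

The system of [TB+26] derives judgments $x\mathrel{\#_\varepsilon}y$, with $\varepsilon\in I$, by five rules.

- *(zero)* Infer $x\mathrel{\#_0}y$.
- *(lab)* Infer $x\mathrel{\#_1}y$ if $l(x)\neq l(y)$.
- *(symm)* From $y\mathrel{\#_\varepsilon}x$ infer $x\mathrel{\#_\varepsilon}y$.
- *(weak)* From $x\mathrel{\#_{\varepsilon'}}y$ infer $x\mathrel{\#_\varepsilon}y$ if $\varepsilon\le\varepsilon'$.
- *(exp)* Let $h$ map $\{s\mid\tau(x)(s)\ne\tau(y)(s)\}$ to $I$, with $\sum_s(\tau(x)(s)-\tau(y)(s))h(s)\ge\varepsilon$. From $s\mathrel{\#_{h(s)-h(s')}}s'$ for all $s,s'$ with $h(s)>h(s')$, infer $x\mathrel{\#_\varepsilon}y$.

We write $\vdash_0$ for derivability with these rules, and call a judgment *valid* if $\varepsilon\le\mathsf{bd}(x,y)$.

**Theorem 3.1** ([TB+26, Secs. 3.1–3.2]). *Each of the five rules preserves validity. If $\varepsilon\in I$ and $\varepsilon<\mathsf{bd}(x,y)$, then $\vdash_0x\mathrel{\#_\varepsilon}y$.*

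Our rule allows a finite family of bounds to justify one another. A ranking condition excludes justifications that are merely circular.

**Definition 3.2.** A *loop certificate* consists of disjoint finite sets $P,H\subseteq X\times X$, a map $e\colon X\times X\to I$ vanishing outside $P\cup H$, a map $r\colon P\to\mathbb N$, and the following data for each $p=(u,v)\in P$:

- **(V)** a rational price pair for $e$ at $p$ with profit at least $e(p)$;
- **(R)** a set $A\subseteq S_u$ with $\tau(u)(A)>\tau(v)(B)$, where
$$B=\{v'\in S_v\mid (u',v')\in P\text{ and }r(u',v')\ge r(p)\text{ for some }u'\in A\}.$$

For every such certificate we have the rule

$$\frac{u\mathrel{\#_{e(u,v)}}v\quad\text{for all }(u,v)\in H}{x\mathrel{\#_{e(x,y)}}y}\ \textit{(loop)}\qquad\text{where }(x,y)\in P.$$

We write $\vdash$ for derivability in the extended system.

Checking a certificate requires only rational arithmetic on the transitions of the states in $P$.

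**Example 3.3.** For the two coins, take $P=\{(x_a,y_a),(x_b,y_b)\}$ and $H=\{(x_a,y_b),(x_b,y_a)\}$, with $e=1$ on these pairs and $r=0$. The prices $f=1$, $g=0$ satisfy (V). The set $A=\{x_a\}$ gives $B=\{y_a\}$, and (R) reads $\frac12>\frac13$. Thus $x_a\mathrel{\#_1}y_a$ follows from two *(lab)* axioms by one use of *(loop)*.

### 3.1 Soundness

**Theorem 3.4 (Soundness).** *On every LMC, $\vdash x\mathrel{\#_\varepsilon}y$ implies $\varepsilon\le\mathsf{bd}(x,y)$.*

*Proof.* By Theorem 3.1 it suffices to treat *(loop)*. If its premises are valid, then $e\le\mathsf{bd}$ outside $P$. Suppose that $M:=\max_{p\in P}(e(p)-\mathsf{bd}(p))$ is positive, and let $Q\subseteq P$ be the set where this maximum is attained. Choose $p=(u,v)\in Q$ of least rank.

Since $\mathsf{bd}(p)<1$, the labels of $u$ and $v$ agree. For an optimal coupling $\omega$, condition (V) gives

$$\mathsf{bd}(p)+M=e(p)\le\omega\cdot e\le\omega\cdot\mathsf{bd}+M=\mathsf{bd}(p)+M.$$

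Equality forces $\omega$ to be supported in $Q$, and so on pairs in $P$ of rank at least $r(p)$. All the mass that $\omega$ takes from $A$ therefore goes to $B$. Hence $\tau(u)(A)\le\tau(v)(B)$, contradicting (R). ∎

### 3.2 Exact Completeness

**Lemma 3.5.** *Every finite set $P$ of live pairs admits ranks and sets $A$ satisfying (R). They are computable in polynomial time.*

*Proof.* Start with $Q=P$. By Lemma 2.5(1), some $p=(u,v)\in Q$ has no coupling supported in $Q$. By the max-flow min-cut theorem, there is $A\subseteq S_u$ whose set $B$ of $Q$-neighbours in $S_v$ satisfies $\tau(u)(A)>\tau(v)(B)$. A flow computation finds $p$ and $A$. Remove $p$ from $Q$ and repeat, ranking the pairs in order of removal. When $p$ is removed, $Q$ consists exactly of the pairs of rank at least $r(p)$. ∎

**Theorem 3.6 (Exact Completeness).**

1. *In any LMC, if $C(x,y)$ is finite, then $\mathsf{bd}(x,y)$ is rational and $\vdash x\mathrel{\#_{\mathsf{bd}(x,y)}}y$.*
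2. *In an LMC with $n$ states, for every $\varepsilon\in I$,*
$$\vdash x\mathrel{\#_\varepsilon}y\iff\varepsilon\le\mathsf{bd}(x,y).$$
*Every valid judgment has a proof tree with at most $n^2+2$ rule applications. The tree, including its certificate, is computable in polynomial time.*

*Proof.* If $(x,y)$ is not live, *(zero)* or *(lab)* proves its distance. Assume that it is live.

(1) Let $P=C(x,y)$ and put $e=\mathsf{bd}$ on $P$. These values are rational by Lemma 2.5(2), so $\mathsf{bd}$ is rational at every tight successor of a pair in $P$. Choose strict prices $(f_p,g_p)$ for $\mathsf{bd}$ at each $p\in P$.

Let $H$ consist of the pairs $q=(u',v')\notin P$ for which some difference $f_p(u')-g_p(v')$ is defined and positive. Let $e(q)$ be the largest such difference. Then (V) holds, and Lemma 3.5 provides (R).

For $q\in H$ we have $0<e(q)\le\mathsf{bd}(q)$. If the second inequality is strict, Theorem 3.1 derives the premise for $q$. Otherwise $q$ is a tight successor of a pair in $P$, by strictness of the prices. As $q\notin P$, it is not live. Its distance is positive, so its labels differ and *(lab)* applies.

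(2) Compute the rational function $\mathsf{bd}$ in polynomial time [CvBW12]. Take $e=\mathsf{bd}$, let $P$ be the set of all live pairs, and let $H$ be the set of all pairs with different labels. Lemmas 2.3 and 3.5 complete this to a certificate in polynomial time. The tree consists of at most $n^2$ *(lab)* axioms, one use of *(loop)* and one of *(weak)*. The converse implication is Theorem 3.4. ∎

**Example 3.7.** The gain in size is exponential. Take states $0,\dots,k$ and $y$, where only $k$ has label $b$ and the others have label $a$. Let $k$ and $y$ be absorbing, and let $\tau(i)=\frac12|i+1\rangle+\frac12|0\rangle$ for $i<k$.

Then $d_{j+1}(0,y)$ is the probability of reaching $k$ from $0$ within $j$ steps. This tends to $1$, but is at most $j2^{-k}$. By induction, a $\vdash_0$-proof with at most $j$ nested uses of *(exp)* proves no more than $d_{j+1}$. Any $\vdash_0$-proof of $0\mathrel{\#_{1/2}}y$ therefore has depth at least $2^{k-1}$. Sharing subproofs does not help.

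## 4 Logic

We now turn to formulas. Fixed points are presented as systems of equations, and the size of a formula is the size of its system.

**Definition 4.1.** *Terms* are given by

$$\psi::=a\mid\neg a\mid c\mid Z\mid\bigcirc\psi\mid\psi\oplus c\mid\psi\ominus c\mid\psi\vee\psi\mid\psi\wedge\psi,$$

where $a\in L$, $c\in I$ and $Z$ is a variable. Given values in $[0,1]^X$ for its variables, a term denotes a map $X\to[0,1]$. A label denotes its indicator function, and $\neg a$ denotes the complement. The operators $\oplus,\ominus$ are addition and subtraction truncated to $[0,1]$, while $\vee,\wedge$ are maximum and minimum. Finally, $[\![\bigcirc\psi]\!](u)=\tau(u)\cdot[\![\psi]\!]$. The logic $\mathcal L$ consists of the terms without variables.

A *system* is a list of equations $Z_i=_{\sigma_i}\psi_i$ for $1\le i\le N$, where $\sigma_i\in\{\mu,\nu\}$ and all variables are among $Z_1,\dots,Z_N$. Its solution is defined recursively. For a value $z$ of $Z_1$, solve the remaining equations and evaluate $\psi_1$. This is a monotone function of $z$. The value of $Z_1$ is its least fixed point if $\sigma_1=\mu$, and its greatest if $\sigma_1=\nu$. The remaining equations are then solved with this value. A formula of $\mathcal L^\mu$ is a system with a designated variable.

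Both logics are closed under negation, by dualising all operators. Thus $\mathcal L$ is the logic of [RvB23, TB+26] in negation normal form, and $\mathcal L^\mu$ is the equational form of the quantitative $\mu$-calculus of [dA+08] on LMCs. If every $\sigma_i$ is $\mu$, the solution is the least simultaneous fixed point.

Every formula is non-expansive for $\mathsf{bd}$. Indeed, non-expansive maps are closed under the operators and under arbitrary suprema and infima, and hence under fixed point iteration. We say that $\varphi$ *attains* $\mathsf{bd}(x,y)$ if $|[\![\varphi]\!](x)-[\![\varphi]\!](y)|=\mathsf{bd}(x,y)$.

**Theorem 4.2** ([TB+26, Secs. 4–5]). *For $\varphi\in\mathcal L$ and $\varepsilon=|[\![\varphi]\!](x)-[\![\varphi]\!](y)|$, we have $\vdash_0x\mathrel{\#_\varepsilon}y$. Conversely, if $\vdash_0x\mathrel{\#_\varepsilon}y$, then some $\varphi\in\mathcal L$ has value $\varepsilon$ at $x$ and $0$ at $y$.*

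A formula of $\mathcal L$ of modal depth $j$ is non-expansive for $d_{j+1}$, so Example 3.7 forces exponential depth for these formulas too. To avoid this, we use a post-fixed point that $\Gamma$ increases strictly at every live pair.

**Lemma 4.3.** *In an LMC with $n$ states, let $\bar d=\frac1n\sum_{i=0}^{n-1}d_i$. Then $\bar d\le\mathsf{bd}$, and $\Gamma(\bar d)(p)>\bar d(p)$ for every live $p$. The function $\bar d$ is computable in polynomial time.*

*Proof.* The zero sets of the $d_i$ form a decreasing sequence of equivalence relations. Each determines the next: $d_{i+1}(u,v)=0$ exactly when the labels agree and some coupling is supported in the zero set of $d_i$. The sequence is therefore constant from index $n-1$ on, and $d_n$ is positive on live pairs. By concavity,

$$\Gamma(\bar d)\ge\frac1n\sum_{i=0}^{n-1}d_{i+1}=\bar d+\frac{d_n}{n}.$$

Let $D$ be a common denominator of the transition probabilities. The vertices of each polytope of couplings have coordinates in $D^{-1}\mathbb Z$, so $d_i$ has values in $D^{-i}\mathbb Z$. Linear programming thus computes $d_0,\dots,d_{n-1}$ in polynomial time. ∎

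**Theorem 4.4.** *Given an LMC with $n$ states and $m$ transitions, one can compute in polynomial time a system of $\mu$-equations with variables $(Z_v)_{v\in X}$ and $O(nm)$ operators, whose constants are affine functions of a parameter $t$, with the following property. For every rational $t\in(0,1]$, its solution $(V^t_v)_{v\in X}$ satisfies*

$$(1-t)\,\mathsf{bd}(u,v)\le V_v^t(u)\le\mathsf{bd}(u,v)\qquad\text{for all }u,v\in X.$$

*In particular, $V_v^t(v)=0$ and $\sup_{t>0}V_v^t(u)=\mathsf{bd}(u,v)$.*

*Proof.* At each live $p$, take price pairs $(f_p^0,g_p^0)$ for $\mathsf{bd}$ and $(f_p^1,g_p^1)$ for $\bar d$ from Lemma 2.3. Put

$$e^t=(1-t)\mathsf{bd}+t\bar d,\qquad f_p^t=(1-t)f_p^0+tf_p^1,\qquad g_p^t=(1-t)g_p^0+tg_p^1.$$

Then $(f_p^t,g_p^t)$ is a price pair for $e^t$. By Lemma 4.3, its profit is strictly greater than $e^t(p)$ when $t>0$. The equations are

$$Z_v=_\mu\ \neg l(v)\ \vee\bigvee_{u\,:\,(u,v)\text{ live}}\Big(\Big(\bigcirc\bigwedge_{v'\in S_v}\big(Z_{v'}\oplus g^t_{uv}(v')\big)\Big)\ominus\big(\tau(v)\cdot g^t_{uv}\big)\Big).$$

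They have $O(n\sum_v|S_v|)=O(nm)$ operators.

*Upper bound.* We show that $Z_v:=\mathsf{bd}(-,v)$ is a pre-fixed point. Evaluate the right-hand side for $v$ at a state $z$. If $l(z)\neq l(v)$, then $\mathsf{bd}(z,v)=1$ and there is nothing to prove.

Otherwise, fix a disjunct with price $g=g^t_{uv}$, and let $k$ be the value of its conjunction. Then $k(z')\le\mathsf{bd}(z',v')+g(v')$ for every $v'\in S_v$. Averaging over an optimal coupling for $(z,v)$ gives $\tau(z)\cdot k\le\mathsf{bd}(z,v)+\tau(v)\cdot g$. So the disjunct is at most $\mathsf{bd}(z,v)$.

*Lower bound.* Suppose that $M:=\max_{u,v}(e^t(u,v)-V_v^t(u))$ is positive, and is attained at $p=(u,v)$. Then $\mathsf{bd}(p)\ge e^t(p)>0$. Also $V_v^t(u)<1$, so the labels agree and $p$ is live. For all $u'\in S_u$ and $v'\in S_v$,

$$V^t_{v'}(u')+g_p^t(v')\ge e^t(u',v')-M+g_p^t(v')\ge f_p^t(u')-M.$$

Since $f_p^t\le1$, truncation at $1$ preserves this bound. The disjunct for $u$ now gives

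$$V_v^t(u)\ge\tau(u)\cdot f_p^t-M-\tau(v)\cdot g_p^t>e^t(p)-M,$$

a contradiction. Hence $V_v^t(u)\ge e^t(u,v)\ge(1-t)\mathsf{bd}(u,v)$. ∎

Error $2^{-k}$ thus costs only $O(k)$ extra bits per constant, and the shape of the formula stays fixed. If the logic is extended by a supremum over $t$, which preserves non-expansiveness, then a single formula defines $\mathsf{bd}(-,v)$ exactly.

**Example 4.5.** For the two coins, one variable is enough:

$$Z=_\mu\big(\bigcirc((Z\oplus t)\wedge(a\vee Z))\big)\ominus\tfrac t3 .$$

The value at $y_a$ and $y_b$ is $0$. The common value at $x_a$ and $x_b$ is the least solution of $w=\frac12\min(1,w+t)+\frac12w-\frac t3$. This is $1-\frac{2t}3$ for $t>0$, but it is $0$ for $t=0$.

## 5 Constructing Formulas that Attain the Distance

We now determine when this collapse at $t=0$ can be avoided by choosing another formula.

**Definition 5.1.** A *trap* is a non-empty set $R$ of live pairs such that, for every $p=(u,v)\in R$:

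- each $u'\in S_u$ has some $v'$ with $p\to(u',v')\in R$;
- each $v'\in S_v$ has some $u'$ with $p\to(u',v')\in R$.

A trap is thus a bisimulation of the underlying transition graph that uses only tight edges and live pairs.

### 5.1 Construction

Suppose that $C=C(x,y)$ is finite and non-empty. For $p=(u,v)\in C$, choose strict prices $(f_p,g_p)$ for $\mathsf{bd}$, using Lemmas 2.3 and 2.5(2). For $q=(u',v')\in S_u\times S_v$, define a term $\chi_{p,q}$ as follows.

If $p\to q$ and $q$ is live, then $\chi_{p,q}$ is a variable $Z_q$. Otherwise it is a formula of $\mathcal L$ with value at least $f_p(u')-g_p(v')$ at $u'$ and value $0$ at $v'$. Such a formula exists:

- If the difference is at most $0$, take the constant $0$.
- If it is positive and $p\to q$, then the labels differ, and we take $l(u')$.
- If it is positive and $p\not\to q$, then it is strictly below $\mathsf{bd}(q)$, and Theorems 3.1 and 4.2 apply.

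Now put

$$\psi_p:=\Big(\bigcirc\bigvee_{u'\in S_u}\bigwedge_{v'\in S_v}\big(\chi_{p,(u',v')}\oplus g_p(v')\big)\Big)\ominus(\tau(v)\cdot g_p).$$

For $z\colon X\to[0,1]$, define the two *errors* $\alpha_p(z)=\max(0,\mathsf{bd}(p)-z(u))$ and $\beta_p(z)=z(v)$. A formula for which both vanish attains $\mathsf{bd}(p)$.

**Lemma 5.2.** *Assign a value $z_q$ to each $Z_q$, and let $z$ be the resulting value of $\psi_p$. Then*

$$\alpha_p(z)\le\sum_{u'\in S_u}\tau(u)(u')\max\{\alpha_q(z_q)\mid p\to q=(u',v'),\ q\text{ live}\},$$

$$\beta_p(z)\le\sum_{v'\in S_v}\tau(v)(v')\max\{\beta_q(z_q)\mid p\to q=(u',v'),\ q\text{ live}\}.$$

*Proof.* Call the two maxima $\hat\alpha(u')$ and $\hat\beta(v')$, and let $k$ be the value of the term under $\bigcirc$.

At the state $u'$, every conjunct of the disjunct indexed by $u'$ is at least $f_p(u')-\hat\alpha(u')$. For the variables this uses $f_p(u')-g_p(v')=\mathsf{bd}(u',v')$. So $k(u')\ge f_p(u')-\hat\alpha(u')$.

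At the state $v'$, the conjunct indexed by $v'$ in any disjunct is at most $g_p(v')+\hat\beta(v')$. So $k(v')\le g_p(v')+\hat\beta(v')$.

Take expectations under $\tau(u)$ and $\tau(v)$ respectively, and use that the profit is $\mathsf{bd}(p)$. ∎

**Proposition 5.3.** *If $C$ contains no trap, then a formula of $\mathcal L^\mu$ attains $\mathsf{bd}(x,y)$. For finite LMCs, it is computable in polynomial time.*

*Proof.* No subset of $C$ is a trap. By repeated removal, we can list $C$ as $p_1,\dots,p_N$ so that $p_k$ violates one of the conditions of Definition 5.1 for $R=\{p_k,\dots,p_N\}$. Put $\sigma_k=\mu$ if it violates the first condition, and $\sigma_k=\nu$ otherwise. Consider the system $Z_{p_k}=_{\sigma_k}\psi_{p_k}$.

We prove the following claim by downward induction on $k$.

> For every $s\ge0$, if $Z_{p_1},\dots,Z_{p_{k-1}}$ are given values with $\alpha$-errors at most $s$, then the solution of the remaining equations has $\alpha$-errors at most $s$. The same holds for $\beta$-errors.

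The case $k=N+1$ is trivial. For the step, write $p=p_k=(u,v)$, and let $z$ be the value of $Z_p$ in the solution. By the claim for $k+1$, it suffices to bound the error of $z$.

**Case $\alpha$, $\sigma_k=\mu$.** There is $u^*\in S_u$ such that every live tight successor $(u^*,v')$ of $p$ occurs before $p$ in the list. Put $\kappa=\tau(u)(u^*)>0$. By the claim for $k+1$, all $\alpha$-errors are at most $\max(s,\alpha_p(z))$. As $z$ satisfies its equation, Lemma 5.2 gives

$$\alpha_p(z)\le\kappa s+(1-\kappa)\max(s,\alpha_p(z)).$$

Hence $\alpha_p(z)\le s$.

**Case $\alpha$, $\sigma_k=\nu$.** Let $z_0$ be $\max(0,\mathsf{bd}(p)-s)$ at $u$ and $0$ elsewhere. Assign $z_0$ to $Z_p$ and solve the later equations. All $\alpha$-errors are then at most $s$, so by Lemma 5.2 the value of $\psi_p$ is at least $z_0$. Thus $z_0$ is a post-fixed point. It follows that $z\ge z_0$, and so $\alpha_p(z)\le s$.

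**Case $\beta$, $\sigma_k=\nu$.** The second trap condition fails at some $v^*\in S_v$. The argument of the first case applies with $\kappa=\tau(v)(v^*)$.

**Case $\beta$, $\sigma_k=\mu$.** Let $z_0$ be $\min(s,1)$ at $v$ and $1$ elsewhere. The claim for $k+1$ and Lemma 5.2 show that $z_0$ is a pre-fixed point. So $z\le z_0$, and $\beta_p(z)\le s$.

Taking $k=1$ and $s=0$ shows that all errors vanish.

For a finite LMC, the edges, the prices and the list are computable in polynomial time. Only the formulas $\chi_{p,q}$ supplied by Theorem 4.2 may be large. Replace each of them by the variable $Z_{v'}$ of Theorem 4.4, and append that system to ours. Choose $t$ so that $(1-t)\mathsf{bd}(q)\ge f_p(u')-g_p(v')$ in all these cases. Since each difference is strictly below $\mathsf{bd}(q)$, there is such a $t>0$ of polynomial bit length. The replacements have the two properties required of $\chi_{p,q}$. ∎

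### 5.2 Obstruction

We must now rule out every formula when the cone contains a trap. The idea is to study a system near its solution, where it behaves like a stochastic parity game. A formula attaining the distance will force both players to win on the same set of equations.

The first lemma justifies restricting attention to values near the solution.

**Lemma 5.4.** *Let $V$ be the solution of a system $Z_i=_{\sigma_i}F_i(Z_1,\dots,Z_N)$ with arbitrary monotone right-hand sides. If $W\le V$, then replacing each $F_i$ by $F_i\vee W_i$ does not change the solution. The same holds for $F_i\wedge W_i$ if $W\ge V$.*

*Proof.* We prove the first statement by induction on $N$; the second is dual. Let $G$ and $G'$ be the maps whose extremal fixed points define $Z_1$ in the old and new systems. By monotonicity, $G'\ge G$.

If $z\ge V_1$, the old solution of the remaining equations at $Z_1=z$ lies above $(V_2,\dots,V_N)$. By induction it equals the new solution. Since also $G(z)\ge V_1\ge W_1$, we get $G'(z)=G(z)$.

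The new value of $Z_1$ is therefore at least $V_1$, and $G,G'$ have the same fixed points above $V_1$. For either choice of $\sigma_1$, the new value is $V_1$. The other values then agree as well. ∎

We use two standard facts about finite turn-based stochastic parity games. Suppose that the vertices are divided into blocks $1,\dots,N$ of types $\sigma_i\in\{\mu,\nu\}$. Player Max wins an infinite play exactly when the least block visited infinitely often has type $\nu$. She also wins on reaching a terminal vertex.

- **(G1)** Give each terminal vertex the equation $w=1$. Give each Max, Min or chance vertex the equation taking the maximum, minimum or expectation over its successors. The nested solution of these equations, with block $1$ outermost, is the vector of values of the game [dAM04, MM07].
- **(G2)** Both players have pure memoryless strategies that are optimal from every vertex [CJH04].

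Fix a finite LMC and a system with solution $V$, and write $V(i,u)$ for the value of $Z_i$ at $u$. We may assume that every $\psi_i$ is a literal, a constant, or one operator applied to variables. To arrange this, write a lone variable as $Z_j\oplus0$, and append equations naming the subterms. The new equations depend on one another acyclically, so the old values are unchanged.

The *exact successors* of a position $(i,u)$ are:

- for $\psi_i=\bigcirc Z_j$, all $(j,u')$ with $u'\in S_u$;
- for $\psi_i=Z_j\vee Z_k$ or $Z_j\wedge Z_k$, those of $(j,u)$ and $(k,u)$ that have value $V(i,u)$;
- for $\psi_i=Z_j\oplus c$ or $Z_j\ominus c$, the position $(j,u)$, provided that $V(i,u)$ equals the untruncated sum or difference;
- for literals and constants, none.

Two games $G^-$ and $G^+$ are played along exact successors. Max moves at disjunctions, Min at conjunctions, and chance moves according to $\tau$ at $\bigcirc$. The position $(i,u)$ lies in block $i$. In $G^-$, play stops with a win for Max at positions with value $0$ or with no exact successor. In $G^+$, it stops with a win for Min at positions with value $1$ or with no exact successor.

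**Lemma 5.5.** *Max has a pure memoryless strategy winning $G^-$ almost surely from every position. Min has such a strategy in $G^+$.*

*Proof.* Choose $\theta>0$ smaller than every non-zero number of the form $V(i,u)$, $|V(i,u)-V(j,u)|$ or $|V(j,u)+c-1|$, where $c$ is a constant of the system. Apply Lemma 5.4 twice, to clamp the right-hand sides between $\max(V-\theta,0)$ and $V$. The solution is still $V$, and all fixed points can now be computed within this box.

Write an element of the box as $V-\theta(1-w)$, with $w$ taking values in $[0,1]$ and $w=1$ wherever $V=0$. At a position with $V>0$, the equation for $w$ is as follows.

- At a literal or constant, it is $w=1$.
- At $\bigcirc$, it is the expectation over the successors.
- At $\vee$ or $\wedge$, it is the maximum or minimum over the exact successors. By the choice of $\theta$, an inexact successor cannot affect the result.
- At $Z_j\ominus c$, truncation is inactive throughout the box, so $w(i,u)=w(j,u)$.
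- At $Z_j\oplus c$, it is $w(i,u)=w(j,u)$ if the successor is exact. Otherwise the sum exceeds $1$ throughout the box, and $w(i,u)=1$.

These are the equations of (G1) for $G^-$, and their solution is $w=1$. So Max has value $1$ everywhere, and (G2) gives her strategy. The statement for $G^+$ follows by applying this to the negated system. ∎

Fix these two strategies. Call a triple $(i,u,v)$ *sharp* if $(u,v)$ is live and

$$V(i,u)-V(i,v)=\mathsf{bd}(u,v).$$

Then $V(i,u)>0$ and $V(i,v)<1$. Also $\psi_i$ is neither a literal nor a constant, since the labels agree. We define edges between sharp triples.

If $\psi_i=\bigcirc Z_j$, the triple is *modal*. It has an edge to $(j,u',v')$ for every live $(u',v')$ with $(u,v)\to(u',v')$. These triples are sharp by Lemma 2.5(3).

A non-modal triple has a single edge, to $(j,u,v)$, where $j$ is chosen as follows:

- at $\vee$, it is Max's choice at $(i,u)$ in $G^-$;
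- at $\wedge$, it is Min's choice at $(i,v)$ in $G^+$;
- at $\oplus$ and $\ominus$, it is the index of the argument.

We check that this triple is sharp, and that the move is exact at both $u$ and $v$. For $\vee$, we have $V(j,u)=V(i,u)$ and $V(j,v)\le V(i,v)$. For $\ominus c$, we have $V(j,u)=V(i,u)+c$, because $V(i,u)>0$, and $V(j,v)\le V(i,v)+c$. In both cases $V(j,u)-V(j,v)\ge\mathsf{bd}(u,v)$, and non-expansiveness forces equality throughout. The cases $\wedge$ and $\oplus$ are dual.

Call a non-empty set $T$ of sharp triples *persistent* if it satisfies two conditions. It contains the successor of each of its non-modal triples. And for each modal $(i,u,v)\in T$, every $u'\in S_u$ is the left state of a successor in $T$, and every $v'\in S_v$ is the right state of a successor in $T$.

**Lemma 5.6.** *There is no persistent set.*

*Proof.* Let $T$ be persistent, and let $K$ be a bottom strongly connected component of the graph induced on $T$. Then $K$ is persistent too. Let $i_0$ be the least index occurring in $K$.

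Project $K$ and its edges by $(i,u,v)\mapsto(i,u)$. The image is a strongly connected graph of non-stopping positions of $G^-$. Its edges are legal moves and agree with Max's strategy. By persistence, it contains all successors of each of its chance positions.

Let Min choose uniformly among the projected edges at her positions. Against Max's strategy, the play is then an irreducible finite Markov chain on the image. Almost surely, the least block visited infinitely often is $i_0$. Since Max wins almost surely, $\sigma_{i_0}=\nu$.

The projection $(i,u,v)\mapsto(i,v)$ into $G^+$ gives $\sigma_{i_0}=\mu$ by the same argument, with the players exchanged. This is a contradiction. ∎

### 5.3 Characterisation

**Theorem 5.7 (Attainment).** *Let $x,y$ be states of an LMC.*

1. *The following are equivalent:*
   - *(a) $\mathsf{bd}(x,y)$ is rational and $\vdash_0x\mathrel{\#_{\mathsf{bd}(x,y)}}y$;*
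   - *(b) a formula of $\mathcal L$ attains $\mathsf{bd}(x,y)$;*
   - *(c) no infinite path of tight edges starts at $(x,y)$.*
2. *If the LMC is finite, then a formula of $\mathcal L^\mu$ attains $\mathsf{bd}(x,y)$ if and only if $C(x,y)$ contains no trap.*

*For finite LMCs, both criteria are decidable in polynomial time. When the second holds, an attaining formula is computable in polynomial time.*

*Proof.* If $(x,y)$ is not live, then its cone is empty and $0$ or $l(x)$ attains its distance. Assume that it is live.

(1) Theorem 4.2 gives the equivalence of (a) and (b).

Suppose that a formula of modal depth $k$ attains the distance of a live pair. The labels of that pair agree, and the non-modal operators are non-expansive in the maximum norm. So some subformula $\bigcirc\psi$ also attains the distance. By Lemma 2.5(3), applied to $\psi$ or its negation, $\psi$ attains the distance of every tight successor. As $\psi$ has modal depth less than $k$, induction shows that paths from the pair have at most $k$ edges. So (b) implies (c).

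If (c) holds, the cone is acyclic, and it is finite by König's lemma. Substituting $\psi_q$ for $Z_q$ recursively yields formulas of $\mathcal L$. Their errors vanish by Lemma 5.2 and induction along the edges. This gives (b).

(2) One direction is Proposition 5.3. For the other, suppose that a formula attains $\mathsf{bd}(x,y)$. After negating it if necessary, its system has a sharp triple over $(x,y)$.

From any sharp triple, following the non-modal edges must lead to a modal triple over the same pair. Otherwise the triples visited would form a persistent set. From that modal triple, we obtain a sharp triple over every live tight successor. Hence every pair in $C(x,y)$ carries a sharp triple.

If $R\subseteq C(x,y)$ were a trap, the set of all sharp triples over $R$ would therefore be non-empty. By Definition 5.1 it would be persistent, contradicting Lemma 5.6.

Finally, the tight edges are computable in polynomial time by [CvBW12] and Lemma 2.3. Condition (c) is then an acyclicity test. For the second criterion, repeatedly remove from the cone a pair that violates a trap condition for the current set. This either empties the cone or stops at a trap. No pair of a trap is ever removed. ∎

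The impossibility argument does not use rationality of the constants, so allowing real constants does not help.

**Example 5.8.** All three possible situations occur.

- If the cone is finite and acyclic, a modal formula attains the distance.
- In the counterexample of [RvB23, Thm. 17], we have $\tau(x)=\frac12|x\rangle+\frac12|x_1\rangle$, the states $x_1$ and $y$ are absorbing, and $x_1$ alone has label $b$. The cone is $\{(x,y)\}$ and has a self-loop, so no modal formula attains the distance. It is not a trap, because $(x_1,y)$ is not live. Accordingly, $Z=_\mu b\vee\bigcirc Z$ attains the distance.
- For the two coins, $\{(x_a,y_a),(x_b,y_b)\}$ is a trap. Although $\mathsf{bd}(x_a,y_a)=1$, no formula of the quantitative $\mu$-calculus has value $1$ at one of these states and $0$ at the other. The distance nevertheless has a three-node proof (Example 3.3) and is the supremum of a one-variable family of formulas (Example 4.5).

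## 6 Conclusions and Future Work

On finite LMCs, the approximate completeness theorem of [TB+26] strengthens to exact completeness with polynomial proof trees, at the cost of one rule. For formulas, exactness depends on the tight edges. Cycles are the only obstruction for modal formulas, and traps are the only obstruction for fixed point formulas. A supremum over one numerical parameter overcomes both.

Some questions remain. Our formula bounds count equations, and rewriting a system with nested unary binders may increase its size exponentially. We have not determined whether this increase can be avoided, or how many alternations between $\mu$ and $\nu$ an attaining formula needs. Our criterion for $\mathcal L^\mu$ is proved only for finite chains. It would also be interesting to find the analogue of traps for systems with nondeterminism, where fixing the pairs at distance zero no longer makes the fixed point unique.

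## References

- **[BE+23]** P. Baldan, R. Eggert, B. König, T. Padoan. Fixpoint theory – upside down. *LMCS*, 2023.
- **[CJH04]** K. Chatterjee, M. Jurdziński, T. A. Henzinger. Quantitative stochastic parity games. *SODA*, 2004.
- **[CQ+25]** K. Chatterjee, T. Quatmann, M. Schäffeler, M. Weininger, T. Winkler, D. Zilken. Fixed point certificates for reachability and expected rewards in MDPs. arXiv:2501.11467, 2025.
- **[CvBW12]** D. Chen, F. van Breugel, J. Worrell. On the complexity of computing probabilistic bisimilarity. *FoSSaCS*, 2012.
- **[dAM04]** L. de Alfaro, R. Majumdar. Quantitative solution of omega-regular games. *JCSS*, 2004.
- **[dA+08]** L. de Alfaro, R. Majumdar, V. Raman, M. Stoelinga. Game refinement relations and metrics. *LMCS*, 2008.
- **[DGJP04]** J. Desharnais, V. Gupta, R. Jagadeesan, P. Panangaden. Metrics for labelled Markov processes. *TCS*, 2004.
- **[Eve57]** H. Everett. Recursive games. In *Contributions to the Theory of Games III*, 1957.
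- **[FK+26]** S. Z. Fatmi, S. Kiefer, D. Parker, F. van Breugel. On the continuity of the probabilistic bisimilarity distance. *CONCUR*, 2026. arXiv:2606.27209.
- **[FS+26]** J. Forster, L. Schröder, P. Wild, B. König, P. Nora. Computing distinguishing formulae for threshold-based behavioural distances. arXiv:2602.12084, 2026.
- **[GT56]** A. J. Goldman, A. W. Tucker. Theory of linear programming. In *Linear Inequalities and Related Systems*, 1956.
- **[KM26]** B. König, K. Messing. Witnesses for fixpoint games on lattices. *ICALP*, 2026. arXiv:2603.11908.
- **[MM07]** A. McIver, C. Morgan. Results on the quantitative μ-calculus qMμ. *ACM TOCL*, 2007.
- **[RvB23]** A. Rady, F. van Breugel. Explainability of probabilistic bisimilarity distances for labelled Markov chains. *FoSSaCS*, 2023.
- **[TB+26]** R. Turkenburg, H. Beohar, F. van Breugel, C. Kupke, J. Rot. Constructing witnesses for lower bounds on behavioural distances. *CSL*, 2026. Section numbers refer to the extended version.
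- **[VN+25]** E. Vlasman, A. Nanah Ji, J. Worrell, F. van Breugel. Explainability is a game for probabilistic bisimilarity distances. *CONCUR*, 2025.

## Appendix A. Strict Prices through Linear Programming

*Proof of Lemma 2.3.* The dual of minimising $\omega\cdot d$ over couplings is to maximise $\tau(u)\cdot f-\tau(v)\cdot g$ over real vectors satisfying $f(u')-g(v')\le d(u',v')$.

By the strict complementarity theorem [GT56], there are optimal solutions $\omega^*$ and $(f,g)$ such that a dual constraint is an equality exactly when $\omega^*$ is positive on its pair. By complementary slackness, every constraint indexed by $E$ is an equality. The support of $\omega^*$ lies in $E$, so the equalities occur exactly on $E$.

These equalities define an affine space over $\mathbb Q$, in which the rational points are dense. The remaining inequalities are strict. We may therefore take $f$ and $g$ rational, with the same pattern of equalities. Averaging the equalities under $\omega^*$ shows that the profit is still $\omega^*\cdot d$.

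Subtract a common constant from $f$ and $g$ so that $\min g=0$. Since $d\le1$, this gives $f\le1$. Every $u'\in S_u$ occurs in a pair of $E$, so $f(u')=g(v')+d(u',v')\ge0$ for some $v'$. Every $v'\in S_v$ also occurs in a pair of $E$, so $g(v')\le f(u')\le1$ for some $u'$. Thus $(f,g)$ is a price pair.

For rational $d$, membership of $q$ in $E$ is decided by maximising $\omega(q)$ over the minimising couplings. One further linear program imposes the equalities on $E$ and maximises a common slack, capped at $1$, in the other constraints. Its optimum is positive, and normalising its solution gives strict prices. All these programs have polynomial size. ∎
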